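# A chord proof of the Chen–Hung maximum principle, with optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hung bounded the weighted total density of a Lotka–Volterra travelling wave when the species diffuse at different rates. They added the equations and built an "N-barrier". We give a short proof with no barrier: compare each species with its own chord, then add the chords. This yields both bounds at once, for any number of species, with a better upper bound. One further calculation gives constants that are optimal for the general systems they considered.

## 1. Known results and what is new

Let $d,k>0$, $a_1,a_2>1$ and $\theta\in\mathbb R$, and consider

$$
\begin{cases}
u''+\theta u'+u(1-u-a_1v)=0,\\
d\,v''+\theta v'+kv(1-a_2u-v)=0,\\
(u,v)(-\infty)=(1,0),\qquad (u,v)(+\infty)=(0,1).
\end{cases}\tag{1}
$$

**Theorem A** (Chen–Hung [1, Theorem 1.1]). *For every nonnegative solution of (1) and all $\alpha,\beta>0$,*

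$$
\min\Big(\frac{\alpha}{a_2d},\frac{\beta}{a_1}\Big)\min(1,d^2)\ \le\ \alpha u+d\beta v\ \le\ \max\Big(\frac{\alpha}{d},\beta\Big)\max(1,d^2)\qquad\text{on }\mathbb R .
$$

Equal diffusion rates had been treated in [2]. Theorem A was extended to general reaction terms in [1], to $n$ species by Chen, Hung and Lai [3], to degenerate diffusion in [4], and to nonlinear functions of the densities by Hung and Liao [5]. In [1] and [3], each bound loses the factor

$$
\kappa=\frac{\text{largest diffusion rate}}{\text{smallest diffusion rate}} .
$$

All the proofs I know use the N-barrier method, whose most economical form is in [1, §3] and [3, §2]. Adding the equations gives $q''+\theta p'+F=0$, where $p$ and $q$ are two different weighted sums of the densities. One constructs three nested hyperplanes to relate $p$ to $q$, locates an extremum of $q$, integrates from there to a crossing of the barrier, and reaches a contradiction by finding the sign of each term. The other bound uses a second barrier, and equal diffusion rates are handled separately.

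This paper contributes two things.

1. **A simpler proof (§2).** It needs no summed equation, second weighted sum, barrier or extremum. One estimate gives both bounds, and it improves the upper factor from $\kappa$ to $2-1/\kappa$. Section 2 by itself is a complete proof of Theorem A and uses only one-variable calculus.
2. **Optimal constants (§§3–4).** The factors $1/\kappa$ and $\kappa$ can be replaced by $1-\delta$ and $1+\delta$, where $\delta=\max_{0\le s\le1}(s-s^\kappa)$. For general reaction terms neither can be improved. For example, when $\kappa=2$ the known factors $1/2$ and $2$ become $3/4$ and $5/4$.

From [1] I keep the observation that all reaction terms have the same sign when the total density is small or large, and the idea of cutting the solution where the total returns to a given level. The scalar tool is classical: a supersolution of a one-dimensional drift–diffusion equation is concave in the natural scale of that equation. This is a form of the maximum principle [6, Chapter 1], and it is verified below in one line.

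## 2. The proof

Fix $d_1,\dots,d_n>0$ and $\theta\in\mathbb R$, and write

$$
L_iy=d_iy''+\theta y',\qquad \kappa=\frac{\max_i d_i}{\min_i d_i}.
$$

**Theorem 1.** *Let $w_1,\dots,w_n\in C^2(\mathbb R)$ be nonnegative, let $q=w_1+\dots+w_n$, and let $m,M>0$.*

*(a) Suppose that $\liminf_{|x|\to\infty}q\ge m$, and that $L_iw_i\le0$ for all $i$ wherever $q<m$. Then $q\ge m/\kappa$.*

*(b) Suppose that $\limsup_{|x|\to\infty}q\le M$, and that $L_iw_i\ge0$ for all $i$ wherever $q>M$. Then $q\le(2-1/\kappa)M\le\kappa M$.*

**Proof.** Replacing $x$ by $-x$ if necessary, assume $\theta\ge0$. It suffices to consider a point $z$ with $q(z)<m$ in (a), or $q(z)>M$ in (b). Choose any level $\ell$ with $q(z)<\ell<m$, or with $M<\ell<q(z)$, respectively. By the condition at infinity, on each side of $z$ there is a nearest point where $q=\ell$. Translate so that these points are $0$ and $b$, with $0<z<b$. The differential inequalities then hold throughout $[0,b]$.

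*Each species is bounded by its chord.* Put

$$
E(s)=\int_0^se^{-\theta y}\,dy,\qquad t_i(x)=\frac{E(x/d_i)}{E(b/d_i)} .
$$

The coordinate $t_i$ increases from $0$ to $1$ on $[0,b]$, and

$$
\Big(\frac{w_i'}{t_i'}\Big)'=\frac{L_iw_i}{d_i\,t_i'} .
$$

So, as a function of $t_i$, $w_i$ is concave in (a) and convex in (b). Its chord $h_i=(1-t_i)\,w_i(0)+t_i\,w_i(b)$ therefore satisfies

$$
w_i\ge h_i\ \text{ in (a)},\qquad w_i\le h_i\ \text{ in (b)}.\tag{2}
$$

*The coordinates are close to each other.* In the fraction

$$
d_i\,t_i'(x)=\frac{e^{-\theta x/d_i}}{E(b/d_i)},
$$

the numerator is nondecreasing in $d_i$ and the denominator is decreasing in $d_i$. Hence $d_i\ge d_j$ implies $t_i'\ge t_j'/\kappa$, that is, $(t_j-t_i)'\le(1-1/\kappa)\,t_j'$. Since $t_j-t_i$ vanishes at $0$ and $b$, integrating over $[0,z]$ and over $[z,b]$ gives

$$
|t_i(z)-t_j(z)|\le1-1/\kappa .\tag{3}
$$

*Add the chords.* We have

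$$
\sum_ih_i(z)-\ell=\sum_it_i(z)\,w_i(b)-\sum_it_i(z)\,w_i(0).
$$

Because $w_i\ge0$ and $q(0)=q(b)=\ell$, both sums on the right lie between $\ell\min_it_i(z)$ and $\ell\max_it_i(z)$. By (3),

$$
\Big|\sum_ih_i(z)-\ell\Big|\le(1-1/\kappa)\,\ell .\tag{4}
$$

Together with (2), this gives $q(z)\ge\ell/\kappa$ in (a) and $q(z)\le(2-1/\kappa)\ell$ in (b). Let $\ell\to m$ or $\ell\to M$, respectively. Finally, $2-1/\kappa\le\kappa$. ∎

**Proof of Theorem A.** Take $(d_1,d_2)=(1,d)$, $(w_1,w_2)=(\alpha u,\,d\beta v)$ and

$$
m=\min\Big(\frac{\alpha}{a_2},\frac{d\beta}{a_1}\Big),\qquad M=\max(\alpha,d\beta).
$$

Then $m(a_2u+a_1v)\le q\le M(u+v)$. Since $a_1,a_2>1$, the factors $1-u-a_1v$ and $1-a_2u-v$ are both positive where $q<m$ and both negative where $q>M$. The limits $q(-\infty)=\alpha$ and $q(+\infty)=d\beta$ lie in $[m,M]$. Theorem 1, with $\kappa=\max(d,1/d)$, gives

$$
\frac md\,\min(1,d^2)=\frac m\kappa\ \le\ q\ \le\ \kappa M=\frac Md\,\max(1,d^2),
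$$

which is the assertion. ∎

The lower bound used only "$\le0$" in the two equations of (1), and the upper bound only "$\ge0$". So the versions for differential inequalities, [1, Propositions 2.2 and 2.3], are proved as well.

## 3. Sharper constants and general systems

The ratio $\kappa$ entered the proof only through (3), which can be sharpened. Put

$$
\delta=\max_{0\le s\le1}(s-s^\kappa).
$$

Thus $\delta=0$ if $\kappa=1$, and $\delta=(1-1/\kappa)\,\kappa^{-1/(\kappa-1)}<1-1/\kappa$ if $\kappa>1$.

**Theorem 2.** *In Theorem 1, one has $q\ge(1-\delta)m$ in case (a) and $q\le(1+\delta)M$ in case (b).*

**Proof.** It suffices to prove (3), and hence (4), with $\delta$ in place of $1-1/\kappa$. If $\theta=0$, all the $t_i$ coincide. So let $\theta>0$ and $d_i\ge d_j$, and put

$$
r=d_i/d_j\in[1,\kappa],\qquad \sigma=e^{-\theta b/d_i},\qquad s=1-t_i(z).
$$

Then $e^{-\theta z/d_i}=\sigma+(1-\sigma)s$. Raising this to the power $r$ shows that $1-t_j(z)=G(s)/G(1)$, where

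$$
G(s)=\big(\sigma+(1-\sigma)s\big)^r-\sigma^r=rs\int_0^{1-\sigma}(\sigma+sy)^{r-1}\,dy .
$$

Since $s(\sigma+y)\le\sigma+sy\le\sigma+y$, we get $s^r\le G(s)/G(1)\le s$. Therefore

$$
0\le t_j(z)-t_i(z)\le s-s^r\le s-s^\kappa\le\delta .\qquad∎
$$

Now consider the general systems of [1] and [3],

$$
L_iu_i+u_i^{\nu_i}f_i(u_1,\dots,u_n)=0,\qquad i=1,\dots,n,\tag{5}
$$

with exponents $\nu_i\ge0$. The hypothesis there is that, for some $\bar u_j>\underline u_j>0$ and all $i$, the following holds on the nonnegative orthant:

$$
f_i\ge0\ \text{ where }\ \sum_j\frac{u_j}{\underline u_j}\le1,\qquad
f_i\le0\ \text{ where }\ \sum_j\frac{u_j}{\bar u_j}\ge1 .\tag{H}
$$

Given weights $\alpha_i>0$, put

$$
q=\sum_i\alpha_iu_i,\qquad m_0=\min_i\alpha_i\underline u_i,\qquad M_0=\max_i\alpha_i\bar u_i .
$$

**Corollary 3.** *Assume (H). For every nonnegative $C^2$ solution of (5) for which $q$ has finite limits $q_\pm$ at $\pm\infty$,*

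$$
(1-\delta)\min(m_0,q_-,q_+)\ \le\ q\ \le\ (1+\delta)\max(M_0,q_-,q_+).\tag{6}
$$

*In particular, $q\ge m_0/\kappa$ if $q_\pm\ge m_0$, and $q\le\kappa M_0$ if $q_\pm\le M_0$.*

**Proof.** We have $m_0\sum_ju_j/\underline u_j\le q\le M_0\sum_ju_j/\bar u_j$. So all $f_i\ge0$ where $q<m_0$, and all $f_i\le0$ where $q>M_0$. Apply Theorem 2 to $w_i=\alpha_iu_i$, with $m=\min(m_0,q_-,q_+)$ and $M=\max(M_0,q_-,q_+)$. If $m=0$, the lower bound is trivial. ∎

**The end states.** The bounds $m_0/\kappa\le q\le\kappa M_0$ are those of [1, Theorem 1.2] and [3, Theorem 1.1], where they are stated for any solution joining two nonzero equilibria. Read literally, those statements need a further condition on the end states. Indeed, $f_i\equiv0$ satisfies (H), and then every positive constant vector is a solution, however small or large. The proofs in [1] and [3] take for granted that the solution returns to the relevant level on both sides. Estimate (6) holds without that assumption.

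The condition $m_0\le q_\pm\le M_0$ is automatic for nonzero equilibria if the signs in (H) are strict off the two hyperplanes. This covers every competitive Lotka–Volterra system $f_i=\sigma_i-\sum_jc_{ij}u_j$ with $\sigma_i,c_{ij}>0$, on taking $\underline u_j=\min_i\sigma_i/c_{ij}$ and $\bar u_j=\max_i\sigma_i/c_{ij}$. (The proof of Corollary 3 also allows $\underline u_j=\bar u_j$.)

**Scope.** The tangent-line refinements in [1, §4] and [3, §3] exploit the particular quadratic form of the summed reaction terms. They are separate from Theorem A, and I do not claim to reprove or supersede them.

## 4. Optimality

**Proposition 4.** *For every $\kappa>1$, neither factor in (6) can be improved. This remains true for two species, $\nu_1=\nu_2=1$, Lipschitz $f_i$, and positive solutions joining equilibria with $m_0\le q_\pm\le M_0$.*

**Proof.** Take $d_1=\theta=\kappa$, $d_2=1$, $\alpha_1=\alpha_2=1$, and $\varepsilon>0$. For $x\ge0$, define $(u_1,u_2)$ to be one of

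$$
\big(\varepsilon+1-e^{-x},\ \varepsilon+e^{-\kappa x}\big),\qquad
\big(\varepsilon+e^{-x},\ \varepsilon+1-e^{-\kappa x}\big).
$$

On this half-line $L_iu_i=0$ and $q=1+2\varepsilon\mp(e^{-x}-e^{-\kappa x})$. So $q$ attains the value $1+2\varepsilon-\delta$ for the first choice and $1+2\varepsilon+\delta$ for the second. It remains to make each pair part of a solution of a system (5).

Extend each $u_i$ smoothly to $\mathbb R$ so that $u_i'$ never vanishes, $|u_i(x)-u_i(0)|\le\varepsilon/2$ for $x\le0$, and $u_i=\text{const}\pm e^x$ near $-\infty$. Then $u_i\ge\varepsilon/2$ everywhere, and $1+\varepsilon\le q\le1+3\varepsilon$ for $x\le0$.

Since $u_1'\ne0$, we can write $-L_iu_i/u_i=\varphi_i(u_1)$ with $\varphi_i$ smooth on the open interval $u_1(\mathbb R)$. The function $\varphi_i$ vanishes on $u_1([0,\infty))$. Near $-\infty$, $e^x$ is an affine function of $u_1$, so $\varphi_i$ is smooth up to the endpoint $u_1(-\infty)$ and vanishes there. Extended by zero, $\varphi_i$ is Lipschitz on $\mathbb R$.

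Choose a smooth $\chi$ supported in $(1,1+4\varepsilon)$ and equal to $1$ on $[1+\varepsilon,1+3\varepsilon]$, and set

$$
f_i(y_1,y_2)=\varphi_i(y_1)\,\chi(y_1+y_2).
$$

Then $(u_1,u_2)$ solves (5) with $\nu_i=1$, and its end states are equilibria. Hypothesis (H) holds with $\underline u_j=1$ and $\bar u_j=1+4\varepsilon$. Thus $m_0=1$, $M_0=1+4\varepsilon$ and $q_\pm\in[m_0,M_0]$. Letting $\varepsilon\to0$ proves the claim. ∎

This is optimality within the class (5), (H). Optimality for the particular system (1) is not asserted.

## References

Statement and section numbers refer to the arXiv versions.

[1] C.-C. Chen and L.-C. Hung, *A maximum principle for diffusive Lotka–Volterra systems of two competing species*, J. Differential Equations 261 (2016), 4573–4592; arXiv:1509.00071.

[2] C.-C. Chen and L.-C. Hung, *Nonexistence of traveling wave solutions, exact and semi-exact traveling wave solutions for diffusive Lotka–Volterra systems of three competing species*, Commun. Pure Appl. Anal. 15 (2016), 1451–1469.

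[3] C.-C. Chen, L.-C. Hung and C.-C. Lai, *An N-barrier maximum principle for autonomous systems of $n$ species and its application to problems arising from population dynamics*, Commun. Pure Appl. Anal. 18 (2019), 33–50; arXiv:1602.00304.

[4] C.-C. Chen, L.-C. Hung and H.-F. Liu, *N-barrier maximum principle for degenerate elliptic systems and its application*, Discrete Contin. Dyn. Syst. 38 (2018), 791–821; arXiv:1609.00979.

[5] L.-C. Hung and X. Liao, *Nonlinear estimates for traveling wave solutions of reaction diffusion equations*, arXiv:1907.05821.

[6] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations*, Prentice-Hall, 1967.
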